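\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Optimal Frequency Multiplication by a Many-Level Tunneling System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest $n$-th harmonic of the current that a noninteracting tunneling
system can generate is determined, for a monochromatic voltage of amplitude
$V$ applied to one lead. For $N$ levels and one channel, the optimal
amplitude in units of $e^2V/h$ is shown to equal
$\min(Nn^{-5/3},N^{1/2}n^{-3/2},n^{-1})$ up to absolute constants. The
optimum is taken over all energies, couplings, biases and drive strengths.
The known estimate for the two-level resonance is of order
$(\Gamma/\hbar\omega)n^{-2}$. For an unlimited number of levels the optimum
is found exactly at every drive strength, and its largest value is
asymptotically $8/\pi^2n$. It is also shown that for $N\gtrsim n^{1/3}$ the
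optimal order can be reached with all other harmonics, the fundamental
included, arbitrarily weak.
\end{abstract}

\section{Introduction}

An alternating voltage splits every electron state of a reservoir into
sidebands \cite{TG}. If the transmission of a conductor depends on energy,
the sidebands no longer recombine into a pure phase, and the current acquires
harmonics. A tunneling structure is therefore a frequency multiplier. For
classical multipliers the limits of performance have long been known. In
particular, a positive nonlinear resistor converts at most a fraction $1/n^2$
of the input power into the $n$-th harmonic \cite{Page}.

A coherent mechanism was found by Goldin and Avishai \cite{GA}. Let one lead
be driven with frequency $\omega$ and amplitude $W=eV$. Two levels of width
$\Gamma\ll\hbar\omega$ and spacing $n\hbar\omega$ then select the $n$-th
harmonic of the current in the other lead. We write its amplitude as
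$\eta_ne^2V/h$ and call $\eta_n$ the conversion factor. The estimate of
Ref.~\cite{GA} is an amplitude of order $e\Gamma/\hbar n$ for
$W\gtrsim n\hbar\omega$, that is,
$\eta_n\lesssim(\Gamma/\hbar\omega)n^{-2}$. The resonant line is accompanied
by a larger current at the fundamental frequency.

Exact expressions for the current are available for arbitrary bias in the
wide-band limit \cite{JWM,RMK}, and harmonic spectra have been computed for
particular nanoribbons and molecules \cite{RT,TP}. Quasistatic multiplication
has been studied in resonant tunneling diodes \cite{Sollner} and, recently,
in small-gap insulators \cite{OXF}. Tierz \cite{Tierz} identified the
sideband correlations of a driven Fermi sea with the discrete Bessel kernel
\cite{BOO} and described their Airy edge. To our knowledge, however, the
largest harmonic that a coherent tunneling system can produce has not been
determined.

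In the present work we solve this optimization problem. Let $\eta_n^*(N,M)$
be the supremum of $\eta_n$ over all systems with at most $N$ levels and $M$
channels per lead, and over all drive strengths, biases and temperatures.
There are three results.
\begin{enumerate}
\item For all $n\ge2$, $N\ge2$ and $M\ge1$,
\begin{equation}\label{law}
\eta_n^*(N,M)\asymp\frac Mn\,\Phi\Big(\frac NM\Big),\qquad
\Phi(\ell)=\min\Big(\frac{\ell}{n^{2/3}},\sqrt{\frac\ell n},\,1\Big).
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between positive
absolute constants. This order is attained by an explicit mirror-symmetric
well.
\item For unlimited $N$ the optimum at each drive strength is given exactly
by formula (\ref{ceiling}) below. It never exceeds $2M/n$, and
\begin{equation}\label{const}
\eta_n^*(\infty,M)=\Big(\frac8{\pi^2}+o(1)\Big)\frac Mn,\qquad n\to\infty.
\end{equation}
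\item Let $I_k$ be the Fourier components of the current. For every
$\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$ such that, whenever
$n\ge C_\varepsilon$ and $N\ge C_\varepsilon n^{1/3}$, some system with at
most $N$ levels and $M$ channels satisfies
\begin{equation}\label{pure}
\eta_n\ge c_\varepsilon\,\eta_n^*(N,M),\qquad
\sum_{k\ge0,\ k\ne n}|I_k|^2\le\varepsilon^2|I_n|^2 .
\end{equation}
\end{enumerate}
Thus a number of levels proportional to $n$ gives an almost pure tone with
$\eta_n$ of order $1/n$, and no single-channel system does better.

Our starting point is the known expression for the current. The idea of
optimizing over all scatterers is familiar from thermoelectricity
\cite{Whitney}. Here the phase of the transmission matters as well, so
causality and the finite number of levels must be respected. The upper bound
combines the sum rule for the time delay \cite{Smith} with estimates of the
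Bessel kernel far from its diagonal. The second and third results also use
Darlington's synthesis of lossless networks \cite{Darlington}.

The model is defined in section 2 and its Green functions are recalled in
section 3. Section 4 contains the current and the upper bounds. Optimal
systems are constructed in section 5, and the unwanted harmonics are removed
in section 6. A summary follows. The Appendices contain estimates of Bessel
functions, the synthesis of a prescribed transmission amplitude, and the
evaluation of the constant in (\ref{const}).

\section{Formulation of the problem}

We consider $N$ levels coupled to a left and a right lead. The Hamiltonian is
that of Ref.~\cite{GA}, with the drive applied to the right lead only:
\begin{equation}
H(t)=\sum_j\epsilon_jc_j^\dagger c_j
+\sum_{\alpha,p}\big(\epsilon_{\alpha p}+\delta_{\alpha R}W\cos\omega t\big)
 b_{\alpha p}^\dagger b_{\alpha p}
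+\sum_{j,\alpha,p}\big(T^\alpha_{jp}c_j^\dagger b_{\alpha p}+\text{h.c.}\big).
\end{equation}
Here $\alpha=L,R$, and $p$ labels momentum and channel. Our assumptions are
the following.
\begin{enumerate}
\item The electrons are independent and the potential of the central region
is fixed. Self-consistent screening \cite{PB} is not included.
\item The bands of the leads are infinitely wide. The width matrices
$\Gamma^\alpha=\Lambda_\alpha\Lambda_\alpha^\dagger$ do not depend on energy.
The $\Lambda_\alpha$ are arbitrary complex $N\times M$ matrices, so the
levels may be broad and may overlap.
\item The observable is the tunneling current through the left barrier in the
periodic state. Its relation to the circuit current, which also has a
capacitive part, is discussed in Ref.~\cite{GA}.
\end{enumerate}

We measure energy from $\mu_R$ in units of $\hbar\omega$, time in units of
$1/\omega$, and current in units of $e\omega/2\pi$. With $a=W/\hbar\omega$,
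\begin{equation}
I(t)=\sum_{k=-\infty}^\infty I_ke^{-ikt},\qquad \eta_n=\frac{2|I_n|}a .
\end{equation}
Bessel functions have argument $a$ unless another is shown. The letters $c$
and $C$ denote positive absolute constants, which may change from line to
line.

\section{Green functions and the scattering matrix}

Let $H_c$ be the Hamiltonian matrix of the central region, let
$\Lambda=(\Lambda_L,\Lambda_R)$, and put $\Gamma=\Lambda\Lambda^\dagger$.
States decoupled from both leads carry no current and are discarded. In the
wide-band limit the retarded function is unaffected by the drive
\cite{GA,JWM}:
\[
G^r(E)=G^a(E)^\dagger=(E-H_c+i\Gamma/2)^{-1}.
\]
The unitary scattering matrix and its transmission block are
\begin{equation}
S(E)=1-i\Lambda^\dagger G^r\Lambda,\qquad
\tau(E)=-i\Lambda_L^\dagger G^r\Lambda_R .
\end{equation}
An electron in the right lead carries the phase
$e^{-ia\sin t}=\sum_sJ_se^{-ist}$. The Keldysh equation
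$G^<=G^r\Sigma^<G^a$ therefore gives
\begin{equation}\label{lesser}
\begin{split}
-iG^<(t,t)&=\text{const}+\int\frac{dE}{2\pi}f_R(E)\,
 {\cal G}\,\Gamma^R\,{\cal G}^\dagger,\\
{\cal G}(E,t)&=\sum_sJ_se^{-ist}G^r(E+s),
\end{split}
\end{equation}
where $f_R$ is the Fermi function and the constant comes from the left lead.

The number of levels limits the total variation of $S$. Indeed,
$S'=i\Lambda^\dagger(G^r)^2\Lambda$ and
$S^\dagger\Lambda^\dagger=\Lambda^\dagger G^a(G^r)^{-1}$. Hence the
time-delay matrix $-iS^\dagger S'=\Lambda^\dagger G^aG^r\Lambda$ is
nonnegative, and its trace is $i\Tr(G^r-G^a)$. The trace norm of a block does
not exceed that of the whole matrix, so
\begin{equation}\label{delay}
\int\|\tau'(E)\|_{\rm tr}\,dE\le\int i\Tr(G^r-G^a)\,dE\le2\pi N .
\end{equation}

\section{The current}

Since the left lead is not driven, the time dependent part of the current
into it is $2\pi\Tr[-i\Gamma^LG^<(t,t)]$ \cite{GA,JWM}. Inserting
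(\ref{lesser}) and shifting the energy, we have for $k\ge1$
\begin{equation}\label{Ik}
\begin{split}
I_k&=\int dE\,\Tr\big[\tau^\dagger(E)\tau(E+k)\big]K_k(E),\\
K_k(E)&=\sum_sJ_sJ_{s+k}f_R(E-s).
\end{split}
\end{equation}
A Fermi function is an average of sharp steps. Every upper bound that holds
for all systems at zero temperature therefore holds at any temperature. From
now on the temperature is zero. Then $K_k(E)$ is constant on each cell
$m-1<E<m$, with the value
\begin{align}
K_{k,m}=\sum_{s\ge m}J_sJ_{s+k}
&=\frac a{2k}\big(J_mJ_{m+k-1}-J_{m-1}J_{m+k}\big)\label{closed}\\
&=\frac12J_mJ_{m+k}+\frac a{2k}\big(J_mJ'_{m+k}-J'_mJ_{m+k}\big).\label{wron}
\end{align}
This is the discrete Bessel kernel \cite{Tierz,BOO}. Formula (\ref{closed})
follows by taking the difference in $m$ and using
$J_{s-1}+J_{s+1}=2sJ_s/a$. Formula (\ref{wron}) follows from
$J_{s-1}=sJ_s/a+J'_s$. Since $J_{-s}=(-1)^sJ_s$, we also have
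\begin{equation}\label{eh}
K_k(-E-k)=(-1)^{k+1}K_k(E).
\end{equation}

Let $g(E)=\Tr[\tau^\dagger(E)\tau(E+n)]$ and let $g_m$ be its average over
cell $m$, so that $I_n=\sum_mg_mK_{n,m}$. Unitarity gives $|g|\le M$. Hence
\begin{equation}\label{Z}
\eta_n\le\frac MnZ_n(a),\qquad
Z_n(a)=\sum_m|J_mJ_{m+n-1}-J_{m-1}J_{m+n}|\le2 ,
\end{equation}
where the last step uses the Cauchy--Schwarz inequality and $\sum_sJ_s^2=1$.

To bring in the number of levels we need the size of the kernel. It is
largest when one of the two energies lies near an edge $\pm a$ of the
sideband spectrum. Let $d$ be the distance from $m$ to the set
$\{\pm a,\pm a-k\}$. In Appendix A we show that, for all $a>0$ and $k\ge1$,
\begin{equation}\label{env}
|K_{k,m}|\le\frac Ck+\frac C{\sqrt{k\,(d+k^{1/3})}} .
\end{equation}
In particular $|K_{k,m}|\le Ck^{-2/3}$.

Now let $0<\ell\le n$, $|k-n|\le1$ and $w_m\ge0$. Then
\begin{equation}\label{weights}
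\sum_mw_m\le\ell,\quad\sum_mw_m^3\le\ell
\quad\Longrightarrow\quad\sum_mw_m|K_{k,m}|\le C\Phi(\ell).
\end{equation}
The bound $C\ell n^{-2/3}$ is immediate, and it suffices if $\ell<1$. For
$\ell\ge1$, the first term of (\ref{env}) contributes at most $C\ell/n$. The
second term contributes at most $C\ell(n\ell)^{-1/2}$ from the cells with
$d>\ell$. By H\"older's inequality the remaining cells contribute at most
\[
Cn^{-1/2}\ell^{1/3}\Big(\sum_{m:\,d\le\ell}(d+1)^{-3/4}\Big)^{2/3}
\le C\sqrt{\ell/n}.
\]
This proves (\ref{weights}).

We next observe that the kernel is itself a difference of kernels. Put
$D_m=K_{n-1,m}-K_{n+1,m-1}$. Then (\ref{closed}) reads
$K_{n,m}=(a/2n)(D_m-D_{m+1})$. For $n\ge2$ the sequence $D_m$ vanishes at
both infinities, and summation by parts gives
\begin{equation}\label{parts}
\eta_n=\frac1n\Big|\sum_m(g_m-g_{m-1})D_m\Big| .
\end{equation}
By (\ref{delay}), $\sum_m|g_m-g_{m-1}|\le\int|g'|\,dE\le4\pi N$. The weights
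$w_m=|g_m-g_{m-1}|/4\pi M$ are at most one, so they meet the conditions of
(\ref{weights}) with $\ell=N/M$. We use (\ref{parts}) if $N\le Mn$ and
(\ref{Z}) otherwise. The result is
\begin{equation}\label{upper}
\eta_n\le C\,\frac Mn\,\Phi\Big(\frac NM\Big)
\end{equation}
for every system and every drive. This is the upper half of (\ref{law}).

\section{High harmonics generation}

Formula (\ref{env}) suggests placing the lower levels near the edge $-a$ and
the upper levels near the edge $+a$. The drive should then be slightly larger
than half the level spacing:
\begin{equation}\label{window}
a=\frac n2+Y,\qquad C_0n^{1/3}\le Y\le c_0n .
\end{equation}
Appendix A shows that, for suitable absolute constants $C_0\ge8$ and
$c_0\le1/4$, at least $Y/2$ of the integers with $|m+n/2|\le Y/2$ satisfy
\begin{equation}\label{good}
|K_{n,m}|\ge c\,(nY)^{-1/2}.
\end{equation}
We call these cells good.

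Take $M=1$ and a set ${\cal A}$ of $\ell$ good cells. Put one level at the
center $\epsilon_m=m-\frac12$ of every cell of
${\cal B}={\cal A}\cup({\cal A}+n)$. Its couplings to the left and right
leads are $\sqrt\gamma$ and $\sigma_m\sqrt\gamma$, where $\gamma\le1/2$. The
parities are
\[
\sigma_m=1,\qquad\sigma_{m+n}=\operatorname{sgn}K_{n,m}\qquad(m\in{\cal A}).
\]
This well is real and mirror-symmetric. Its even and odd channels decouple,
and
\[
\tau=\frac{S_+-S_-}2,\qquad
S_\pm=\frac{1-i{\cal R}_\pm}{1+i{\cal R}_\pm},\qquad
{\cal R}_\pm(E)=\sum_{j\in{\cal B},\ \sigma_j=\pm1}\frac\gamma{E-\epsilon_j}.
\]
Write $E=m-\frac12+x$ with $|x|\le\frac12$. Since
$|dS_\pm/d{\cal R}_\pm|\le2$,
\begin{equation}\label{approx}
\begin{split}
&\Big|\tau(E)+1_{\cal B}(m)\frac{i\gamma\sigma_m}{x+i\gamma}\Big|
\le\gamma h_m(x),\\
&h_m(x)=\sum_\pm\Big|\sum_{j\ne m,\ \sigma_j=\pm1}\frac1{m-j+x}\Big| .
\end{split}
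\end{equation}
The discrete Hilbert transform is bounded on $p$-summable sequences for
$1<p<\infty$ \cite{Riesz}. Moreover, $\sum_{j\ne0}|1/(j+x)-1/j|\le C$. Thus
$v_m=1_{\cal B}(m)+h_m(x)$ obeys $\sum v_m^2\le C\ell$ and
$\sum v_m^6\le C\ell$, uniformly in $x$. After division by a constant, the
weights $v_mv_{m+n}$ satisfy the conditions of (\ref{weights}).

We insert (\ref{approx}) into (\ref{Ik}). The product of the two resonant
terms is nonzero only for $m\in{\cal A}$. The other products sum to at most
$\gamma^2v_mv_{m+n}/|x+i\gamma|$ in modulus. Summing over $m$ and integrating
over $x$, we obtain
\begin{equation}\label{device}
I_n=2\gamma\arctan\Big(\frac1{2\gamma}\Big)\sum_{m\in{\cal A}}|K_{n,m}|
+O\Big(\gamma^2\ln\frac1\gamma\;\Phi(\ell)\Big).
\end{equation}

Choose $Y$ to be the point of the interval (\ref{window}) nearest to $N$, and
take $\ell=\lfloor\min(N,Y)/2\rfloor$. Then either $Y\asymp n^{1/3}$ or
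$Y\asymp\ell$. In both cases (\ref{good}) shows that the sum in
(\ref{device}) is at least $c\Phi(\ell)$. Also $\Phi(\ell)\asymp\Phi(N)$. We
fix $\gamma$ to be a sufficiently small absolute constant. Since $a\le n$, it
follows that $\eta_n\ge c\Phi(N)/n$.

The interval (\ref{window}) is empty for finitely many $n$. For these we take
$a=1$ and a single pair of levels. One of $K_{n,0}$ and $K_{n,1}$ is nonzero,
because their difference is $J_0(1)J_n(1)$. Formula (\ref{device}) still
applies and gives $\eta_n\ge c$.

For $M$ channels we connect $M'=\min(M,\lfloor N/2\rfloor)$ identical wells
in parallel, each with at most $\lfloor N/M'\rfloor$ levels. Their currents
add. If $M'=M$ this gives the required bound. If $M'<M$ it gives
$\eta_n\ge cNn^{-5/3}$, which also suffices. This completes the proof of
(\ref{law}).

The gain is already visible for the two-level system of Ref.~\cite{GA}. Let
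$m=-\lfloor n/2\rfloor$ and $a=n/2+\xi(n/4)^{1/3}$. Formula (\ref{wron}) and
the Airy asymptotics of Bessel functions \cite{Olver} give
$|K_{n,m}|\sim2^{1/3}\mathrm{Ai}(-\xi)^2n^{-2/3}$. At the maximum of the Airy
function, $\xi\approx1.02$, we find for small $\gamma$ and large $n$
\[
\eta_n\approx4.5\,\gamma\,n^{-5/3}.
\]
The estimate of Ref.~\cite{GA} corresponds to $|K_{n,m}|\approx1/\pi n$ and
$a\gtrsim n$, which gives $\eta_n\lesssim2\gamma n^{-2}$. By (\ref{upper}),
no choice of widths or drive improves the exponent $5/3$ for two levels.

When $N$ is unlimited the optimum can be found exactly. In Appendix B we show
that any function $\tau(E)$ with $|\tau|\le1$ may be used in (\ref{Ik}):
there are finite single-channel systems whose harmonics approach those of
$\tau$ in the norm $(\sum_{k\ge1}|I_k|^2)^{1/2}$. Choose signs $\sigma_m$ for
all integers $m$, recursively in each residue class modulo $n$, so that
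$\sigma_m\sigma_{m+n}K_{n,m}\ge0$. The function equal to $\sigma_m$ on cell
$m$ gives equality in the first bound of (\ref{Z}). Taking $M$ parallel
copies, we conclude that at every fixed $a$
\begin{equation}\label{ceiling}
\sup\eta_n=\frac Mn\sum_m|J_mJ_{m+n-1}-J_{m-1}J_{m+n}|=\frac MnZ_n(a).
\end{equation}

The sum is evaluated in Appendix C. As $n\to\infty$, uniformly in $a>0$,
\begin{equation}\label{F}
\begin{split}
Z_n(a)&=F\Big(\frac n{2a}\Big)+o(1),\\
F(\nu)&=\frac4{\pi^2}\int_{\nu-1}^{1-\nu}dx\int_0^{2\pi}\frac{d\theta}{2\pi}
\sqrt{\frac QP\cos^2\theta+\frac PQ\sin^2\theta}\,.
\end{split}
\end{equation}
Here $P=\sqrt{(1-\nu)^2-x^2}$, $Q=\sqrt{(1+\nu)^2-x^2}$, and $F=0$ for
$\nu\ge1$. We also prove there that $F(\nu)\le F(0)\sqrt{1-\nu^2}$ for
$\nu\le1$. Since $F(0)=8/\pi^2$, formula (\ref{const}) follows.

For comparison, consider an element without memory that has
$0\le dI/dV\le e^2/h$. One integration by parts shows that its best
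conversion factor is
$(\pi n)^{-1}\int_0^{2\pi}\max(\sin t\sin nt,0)\,dt\sim4/\pi^2n$. The
coherent optimum is asymptotically twice as large.

\section{Generation of a solitary harmonic}

The systems constructed so far may generate other harmonics as well. The
direct current $\int(K_0-f_L)\Tr\tau^\dagger\tau\,dE$ is easily removed.
Since $0<K_0<1$, it vanishes at some value of $\mu_L$, and $\mu_L$ does not
enter (\ref{Ik}). We therefore consider only $k\ge1$.

With unlimited $N$ a pure tone costs at most a factor of two. Take the signs
used for (\ref{ceiling}) and put $\tau(m-y)=\sigma_me^{im\theta(y)}$ for
$0<y<1$. Choose $\theta(y)$ so that, for uniformly distributed $y$, it has
the density $(1+\cos n\theta)/2\pi$. Each $I_k$ is multiplied by
$\int_0^1e^{ik\theta(y)}dy=\frac12\delta_{kn}$. Thus half of (\ref{ceiling})
can be approached with arbitrarily small distortion.

To prove (\ref{pure}) we must also count levels. We again use the drive
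(\ref{window}) and take $M=1$. The low harmonics are removed by a symmetry.
Let $u(E)$ have compact support in $E>0$, and put
\begin{equation}\label{target}
\tau(E)=u(E)+e^{i\pi E}u^*(-E).
\end{equation}
The first term transmits electrons. The second transmits holes, with a delay
of half a period. In (\ref{Ik}), the product of the two hole terms gives
\[
(-1)^k\!\int u(-E)u^*(-E-k)K_k(E)\,dE=-\int u^*(E)u(E+k)K_k(E)\,dE,
\]
where we used (\ref{eh}). It cancels the product of the two electron terms
exactly. One of the cross terms vanishes because of the supports. What
remains is
\begin{equation}\label{cross}
I_k=\int e^{-i\pi E}u(-E)u(E+k)K_k(E)\,dE .
\end{equation}

The harmonics near $n$ are suppressed by random phases. Fix a smooth even
cutoff $0\le\zeta\le1$ that equals one on $[-\frac23,\frac23]$ and vanishes
outside $[-\frac34,\frac34]$. Fix a nonzero real even Schwartz function
$\chi$ whose Fourier transform is supported in $[-1,1]$. Normalize it so that
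$\sum_{j\in\mathbb Z}|\chi(y-j)|\le1$ for all $y$. For a large integer $r$,
put
\begin{equation}\label{u}
u\Big(\frac n2+x\Big)=\zeta\Big(\frac xY\Big)\sum_{|j|\le rY}z_j\,\chi(rx-j),
\end{equation}
where $j$ runs over half-integers. For $j>0$ the $z_j$ are independent and
uniform on the unit circle. We set $z_{-j}=s_jz_j^*$, with fixed phases $s_j$
to be chosen below. Clearly $|\tau|\le1$.

Write $k=n+l$ and $E=x-n/2$. Then (\ref{cross}) becomes
$I_k=\sum_{i,j}z_iz_jb_{ij}$, with
\[
b_{ij}=\int dx\,\zeta\Big(\frac xY\Big)\zeta\Big(\frac{x+l}Y\Big)
\chi(rx+i)\,\chi(rx+rl-j)\,e^{-{\rm i}\pi E}K_k(E).
\]
These coefficients vanish for $|l|>3Y/2$. On the support of the integrand,
both $E$ and $E+k$ lie at a distance of order $Y$ from the nearest edge.
Formula (\ref{Arho}) of Appendix A then gives $|K_k|\le C\kappa$, where
$\kappa=(nY)^{-1/2}$. Consequently
\[
|b_{ij}|\le C\kappa/r,\qquad\sum_{i,j}|b_{ij}|\le C\kappa Y .
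\]
The products $z_iz_j$ with $i+j\ne0$ have zero mean and are orthonormal for
distinct unordered pairs. Those with $i+j=0$ are constants. Hence
\begin{equation}\label{var}
\langle I_k\rangle=\sum_{j>0}s_j(b_{-j,j}+b_{j,-j}),\qquad
\big\langle|I_k-\langle I_k\rangle|^2\big\rangle
\le2\sum_{i,j}|b_{ij}|^2\le\frac{C\kappa^2Y}r .
\end{equation}
For $l\ne0$ the arguments of the two functions $\chi$ in $b_{-j,j}$ differ by
$rl$. Their decay gives $|\langle I_k\rangle|\le C\kappa Y/(r|l|)$.

For $l=0$, relation (\ref{eh}) gives
\[
|b_{-j,j}+b_{j,-j}|
=2\Big|\int dx\,\zeta^2(x/Y)\,\chi^2(rx-j)\sin(\pi E)\,K_n(E)\Big| .
\]
Suppose that $x=j/r$ lies in the middle half of a good cell. The integrand
has a fixed sign on that cell, which contributes at least $c\kappa/r$. For
large $r$ the tails of $\chi^2$ outside the cell contribute less than half of
this. There are at least $rY/8$ such values of $j$. We choose the $s_j$ so
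that all terms of $\langle I_n\rangle$ are nonnegative, and obtain
$\langle I_n\rangle\ge c\kappa Y=c\sqrt{Y/n}$.

We now sum the variances and the squared unwanted means over $|l|\le3Y/2$.
Some choice of the $z_j$ does no worse than the average, and for that choice
\begin{equation}\label{dist}
|I_n-\langle I_n\rangle|^2+\sum_{k\ne n}|I_k|^2\le\frac Cr\,\frac Yn .
\end{equation}
Fix $r=r(\varepsilon)$ so large that $|I_n|\ge c\sqrt{Y/n}$ and the second
inequality of (\ref{pure}) holds with $\varepsilon/2$.

It remains to realize (\ref{target}). Appendix B gives a system with at most
$C_rY$ levels whose harmonics differ from those of $\tau/2$ by at most
$C_rY^{-2}$ in the norm $(\sum_k|I_k|^2)^{1/2}$. Since $Y\ge n^{1/3}$, this
error is negligible compared with $\sqrt{Y/n}$ for large $n$. We take
$Y=\min(N/C_r,c_0n)$, which lies in the interval (\ref{window}) under the
conditions of (\ref{pure}). Then $\eta_n\ge c_\varepsilon\Phi(N)/n$.

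For $M$ channels we use as many parallel copies, up to $M$, as the
requirement of $C_\varepsilon n^{1/3}$ levels per copy allows. If fewer than
$M$ copies are used, then $\eta_n\ge c_\varepsilon Nn^{-5/3}$. In either case
comparison with (\ref{upper}) proves (\ref{pure}).

\section{Summary}

We have determined how strongly a noninteracting tunneling system can
multiply the frequency of a drive. For one channel the optimal conversion
grows linearly with the number of levels up to $N\sim n^{1/3}$, and as its
square root up to $N\sim n$. It then saturates at order $1/n$, with the
limiting value $8/\pi^2n$ for large $n$. In all three ranges the optimal order
is reached by pairing levels across the opposite edges of the sideband
spectrum. A delay of half a period between electrons and holes removes the
low harmonics.

The upper bounds hold at every temperature, while the constructions were made
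at zero temperature. The constants in (\ref{law}) and (\ref{pure}) have not
been optimized. The wells that attain (\ref{law}) have real couplings, but
those obtained from Appendix B in general have complex ones. We have not
determined the best pure tone for $N\ll n^{1/3}$. The effect of the Coulomb
interaction on the bound $2M/n$ is also left open.

\section*{Appendix A}

Here we prove (\ref{env}) and (\ref{good}). For $a\ge1$ put
$\rho_m=|a^2-m^2|+a^{4/3}$. We need the standard bounds
\begin{equation}\label{AJ}
|J_m|\le C\rho_m^{-1/4},\qquad a|J'_m|\le C\rho_m^{1/4},
\end{equation}
and recall their derivation. Let $m\ge0$, $\psi=a\sin\theta-m\theta$ and
$b=\sqrt{\rho_m}/a$, so that $ab^3\ge1$. By Bessel's integral it suffices to
bound $\int_0^\pi e^{i\psi}\sin^p\theta\,d\theta$ by $Cb^p(ab)^{-1/2}$ for
$p=0,1$. We use van der Corput's tests. If $\psi'$ is monotone, the integral
of $e^{i\psi}$ over an interval is at most $C/\min|\psi'|$ and at most
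$C/\min|\psi''|^{1/2}$. A monotone amplitude multiplies these bounds by a
constant times its maximum.

For $m>2a$ we have $|\psi'|\ge m/2$, which is enough. For $m\le2a$ we have
$|\psi'|\ge|a^2-m^2-a^2\sin^2\theta|/3a$, and there are three regions.
\begin{enumerate}
\item Where $\sin\theta\ge2b$, we have $|\psi'|\ge(a/4)\sin^2\theta$. Summing
over dyadic ranges of $\sin\theta$ gives $Cb^p/(ab^2)\le Cb^p(ab)^{-1/2}$.
\item Where $b/2\le\sin\theta\le2b$, we use $|\psi''|\ge ab/2$.
\item Where $\sin\theta\le b/2$, we have $|\psi'|\ge ab^2/12$ if
$|a^2-m^2|\ge a^{4/3}$. Otherwise $ab^3\le C$, and the region has length at
most $Cb\le C(ab)^{-1/2}$.
\end{enumerate}
This proves (\ref{AJ}). Inserting it into (\ref{wron}) gives
\begin{equation}\label{Arho}
|K_{k,m}|\le\frac C{(\rho_m\rho_{m+k})^{1/4}}
+\frac Ck\max\Big(\frac{\rho_m}{\rho_{m+k}},\frac{\rho_{m+k}}{\rho_m}\Big)^{1/4}.
\end{equation}

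For $k<4$, (\ref{env}) follows from $|K_{k,m}|\le1$. For $a<k/4$, every term
$J_sJ_{s+k}$ has an index $j$ with $|j|\ge k/2>2a$. For this index
$|J_j|\le(a/2)^{|j|}/|j|!\le(e/4)^{|j|}$, so $K_{k,m}$ is exponentially small
in $k$.

In the remaining case $a\ge k/4\ge1$. Put
$\Delta_m=\big||m|-a\big|+a^{1/3}$, so that $\rho_m\asymp\Delta_m(a+|m|)$.
Each factor changes by at most $k$ when $m$ is replaced by $m+k$. Let
$\Delta=\min(\Delta_m,\Delta_{m+k})\ge c(d+k^{1/3})$. Then (\ref{Arho}) is at
most $C(k\Delta)^{-1/2}+Ck^{-1}(1+k/\Delta)^{1/4}$, which implies
(\ref{env}).

For the lower bound we use Debye's formula with its uniform error term, a
consequence of the Airy-type expansion \cite{Olver}. For $a\ge1$ and
$a^2-p^2\ge a^{4/3}$,
\begin{equation}\label{Debye}
\begin{split}
J_p&=\sqrt{\frac2\pi}\,(a^2-p^2)^{-1/4}
\Big[\cos\phi(p)+O\Big(\frac{a^2}{(a^2-p^2)^{3/2}}\Big)\Big],\\
\phi(p)&=\sqrt{a^2-p^2}-p\arccos\frac pa-\frac\pi4 .
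\end{split}
\end{equation}
Assume (\ref{window}) and $|p-n/2|\le Y/2$. Then $a^2-p^2\asymp nY$, the
error in the bracket is $O(C_0^{-3/2})$, and
$-\phi'(p)=\arccos(p/a)\asymp\sqrt{Y/n}$. The set where $|\cos\phi|<\delta$
consists of at most $CY^{3/2}n^{-1/2}$ intervals, each of length at most
$C\delta\sqrt{n/Y}$. It therefore contains at most $CY(\delta+\sqrt{c_0})$
integers.

Fix $\delta$ small, and then take $c_0$ small and $C_0$ large. For at least
$Y/2$ values of $m$, both $|J_{-m}|$ and $|J_{m+n}|$ exceed
$c\delta(nY)^{-1/4}$. By (\ref{AJ}), the second term of (\ref{wron}) is at
most $C/n\le C\sqrt{c_0}\,(nY)^{-1/2}$. It is less than half the first term
when $c_0$ is small enough. This proves (\ref{good}).

\section*{Appendix B}

Here we realize the transmission amplitudes used in the text.

Let $\tau=p/q$ be a rational function with $|\tau|<1$ on the real axis.
Suppose that $q$ is monic of degree $N$, that its zeros lie in the lower half
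plane, and that $\deg p<N$. Then $\tau$ is the transmission amplitude of a
single-channel system with $N$ levels. The argument is Darlington's
\cite{Darlington}. Write $\bar p(E)=p(E^*)^*$. The polynomial
$q\bar q-p\bar p$ is positive on the real axis, so it equals $h\bar h$ with
$h$ monic. The matrix
\[
S=\frac1q\begin{pmatrix}h&p\\-\bar p&\bar h\end{pmatrix}
\]
is analytic in the upper half plane and unitary on the real axis. It equals
one at infinity, and $\det S=\bar q/q$. By Potapov's theorem \cite{Potapov},
such a matrix is an ordered product of $N$ factors
\[
1-\frac{i\lambda_j^\dagger\lambda_j}{E-E_j+i|\lambda_j|^2/2},
\]
with real $E_j$ and two-component rows $\lambda_j$. Let $\Lambda$ have the
rows $\lambda_j$. Let the Hermitian matrix $H_c$ have diagonal elements $E_j$
and elements $-\frac i2\lambda_j\lambda_k^\dagger$ for $j<k$. Then
$H_c-i\Gamma/2$ is triangular, and expanding $G^r$ in its off-diagonal part
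reproduces the product. Diagonalizing $H_c$ gives a Hamiltonian of the form
used in section 2.

Next we approximate delayed functions by rational ones. Let $\zeta$ be any
smooth function supported in $(-1,1)$, and fix $b\ge1$. For $\Omega\ge1$ and
$\Omega\le s\le b\Omega$ there is a polynomial $\Pi$ of degree at most
$2b\Omega$ such that, for all real $y$,
\begin{equation}\label{rat}
\Big|\zeta(y)e^{isy}-\frac{\Pi(z)}{1-iy}\Big|
\le\frac{C_{\zeta,b}\,\Omega^{-4}}{|1-iy|},\qquad z=\frac{1+iy}{1-iy}.
\end{equation}
To see this, put $y=\tan(\theta/2)$, so that $z=e^{i\theta}$. Expand
$(1-iy)\zeta(y)e^{isy}$ in a Fourier series in $\theta$. Its $j$-th
coefficient is an integral with phase $s\tan(\theta/2)-j\theta$. On the
support of $\zeta$, the derivative of $s\tan(\theta/2)$ lies between
$\Omega/2$ and $b\Omega$, and its higher derivatives are $O(\Omega)$. For
$j<0$ or $j>2b\Omega$, five integrations by parts bound the coefficient by
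$C_{\zeta,b}(\Omega+|j|)^{-5}$. Dropping these terms gives (\ref{rat}). The
approximant vanishes at infinity and has its only pole at $y=-i$.

Two properties of (\ref{Ik}) allow us to use this approximation. First, the
harmonics do not change if $\tau$ is multiplied by $e^{it_0E}$ with
$t_0\in2\pi\mathbb Z$. Second, $|K_k|\le Ck^{-2/3}$ implies
\begin{equation}\label{cont}
\Big(\sum_{k\ge1}|I_k[\tau]-I_k[\tilde\tau]|^2\Big)^{1/2}
\le C\,\|\tau-\tilde\tau\|_2\big(\|\tau\|_2+\|\tilde\tau\|_2\big),
\end{equation}
where the norms are those of $L^2(dE)$.

Consider now any measurable $\tau$ with $|\tau|\le1$, at fixed $a$. The sum
$\sum_{k\ge1}\sum_m|K_{k,m}|$ is finite by (\ref{closed}), so we may cut
$\tau$ off at large $|E|$. By (\ref{cont}) we may then replace it by a smooth
function of compact support and of modulus less than one. After rescaling the
energy, we apply (\ref{rat}) to $e^{it_0E}\tau(E)$ and let $t_0\to\infty$
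through multiples of $2\pi$. The approximants are eventually realizable, and
their harmonics converge. This proves the statement used in section 5.

Finally consider (\ref{target}) with $u$ given by (\ref{u}). Let $t_0$ be the
smallest multiple of $2\pi$ exceeding $r+1$. Near $E=\pm n/2+x$, each of the
two terms of $e^{it_0E}\tau$ has the form
\[
\zeta(x/Y)\int_1^bf(s)e^{isx}ds,\qquad b=t_0+r+\pi,\qquad\int|f|\,ds\le CrY .
\]
Apply (\ref{rat}) under the integral, with $y=x/Y$ and $\Omega=Y$. The sum of
the two approximants is a rational function of degree at most $C_rY$. Its
error is at most $C_rY^{-3}$ uniformly and at most $C_rY^{-5/2}$ in $L^2$.
For large $Y$, half of this function has modulus less than one and is
realizable. Since $\|\tau\|_2\le C\sqrt Y$, formula (\ref{cont}) bounds the
error in the harmonics by $C_rY^{-2}$, as required in section 6.

\section*{Appendix C}

Here we prove (\ref{F}) and the bound on $F$. We begin with the bound. Let
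$f=(Q-P)^2/2PQ$. The average over $\theta$ of the expression under the root
in (\ref{F}) is $1+f$. Differentiation gives $\frac d{dx}(Q-P)^2=4xf$, so
\[
\int_0^{1-\nu}xf\,dx=\nu(1-\nu).
\]
The function $f$ increases for $x>0$, because $Q-P=4\nu/(P+Q)$. Chebyshev's
integral inequality then gives $\int_0^{1-\nu}f\,dx\le2\nu$. By the
Cauchy--Schwarz inequality,
\[
F(\nu)\le\frac4{\pi^2}\sqrt{2(1-\nu)\cdot2(1+\nu)}
=\frac8{\pi^2}\sqrt{1-\nu^2}.
\]
The integrand of (\ref{F}) is thus bounded in $L^2$ uniformly in $\nu$, so
$F$ is continuous on $[0,\infty]$. To prove uniform convergence it therefore
suffices to show that $Z_n(a)\to F(\nu)$ along every sequence with
$n\to\infty$ and $n/2a\to\nu\in[0,\infty]$.

If $a<n/4$, each product in (\ref{Z}) has an index of modulus at least
$(n-1)/2$, and $|J_s|\le(a/2)^{|s|}/|s|!$ gives $Z_n\to0$. We may therefore
assume that $a\to\infty$. The addition theorem gives
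\[
\sum_sJ_s^2e^{is\xi/a}=J_0\big(2a\sin(\xi/2a)\big)\to J_0(\xi).
\]
Hence the distribution of $s/a$ with weights $J_s^2$ tends to the arcsine law
on $[-1,1]$. By the Cauchy--Schwarz inequality, the terms of $Z_n$ with
$\max(|m|,|m+n|)>(1-\delta)a$ contribute $O(\delta^{1/4})$ in the limit. For
$\nu\ge1$ there are eventually no other terms, and $Z_n\to0$.

For $\nu<1$, write $m=a\cos\alpha$ and $m+n=a\cos\beta$ in the remaining
terms. Formula (\ref{Debye}) gives
\[
J_mJ_{m+n-1}-J_{m-1}J_{m+n}
=\frac{2\,(A\sin\psi_-+B\sin\psi_+)}{\pi a\sqrt{\sin\alpha\sin\beta}}
+O_\delta(a^{-2}),
\]
where
\[
A=\sin\frac{\alpha+\beta}2,\quad B=\sin\frac{\alpha-\beta}2,\quad
\psi_\pm=\phi(m)\pm\phi(m+n)+\frac{\alpha\pm\beta}2 .
\]
With $x=(m+n/2)/a$ we have, in the limit, $A+B=Q$, $A-B=P$ and
$\sin\alpha\sin\beta=PQ$.

We claim that the phases may be averaged as independent uniform variables on
each interval of $x$. We use Weyl's criterion and two standard estimates of
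exponential sums \cite{GK}.

Let first $\nu>0$. For integers $(j,l)\ne(0,0)$, the second derivative of
$j\phi(m)+l\phi(m+n)$ is $(j/\sin\alpha+l/\sin\beta)/a$. The limit of the
expression in parentheses has finitely many zeros in $x$. Outside small
neighborhoods of these zeros, van der Corput's second derivative test bounds
the exponential sum by $O(\sqrt a)=o(a)$.

If $\nu=0$, then $B\to0$ and only $\phi(m)-\phi(m+n)$ matters. Its derivative
$\beta-\alpha$ is of exact order $n/a\to0$ and is monotone on each side of
$x=0$. For every fixed nonzero multiple of this phase, the Kusmin--Landau
inequality bounds the exponential sum by $O(a/n)=o(a)$. This proves the
claim.

The average of $|A\sin\psi_-+B\sin\psi_+|$ over both phases is $2/\pi$ times
the average over $\theta$ of
\[
|A+Be^{2i\theta}|=\sqrt{Q^2\cos^2\theta+P^2\sin^2\theta}.
\]
Replacing $a^{-1}\sum_m$ by $\int dx$ and letting $\delta\to0$, we obtain
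(\ref{F}).

\end{document}
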